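# Genuine multipartite steering without a squeezing threshold: complete homodyne criteria for Gaussian states

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive homodyne inequalities for genuine $N$-partite steering that assume nothing about the state, yet detect every Gaussian state whose homodyne statistics have this property. They use exponential moments of the inference errors in place of variances. For Gaussian states, genuine $N$-partite steering is shown to be equivalent to full two-way steering inseparability. We also obtain a necessary and sufficient condition, for every $N$, under the strictest definition, where only one site is trusted. Every pure Gaussian state that is entangled across all bipartitions meets this condition. The continuous variable GHZ, EPR and split squeezed states are therefore genuinely $N$-partite steerable for any squeezing $r>0$. In contrast, we prove that no criterion based on second moments can detect them when $r\le\frac12\ln N$. Exact loss thresholds are given.

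## I. Introduction

Einstein-Podolsky-Rosen (EPR) steering certifies entanglement when some of the measuring devices are not trusted [1,2]. On a network of $N$ sites, one would like to know that the steering involves all the sites. Steering across every bipartition, called full steering inseparability, does not in general ensure this. The data might come from a mixture of models, each unsteerable across a different bipartition. Genuine $N$-partite steering, introduced by He and Reid [3], excludes such mixtures.

For continuous variable (CV) systems, criteria were developed in [3,4] from the variance inequalities of van Loock and Furusawa [5]. Teh, Gessner, Reid and Fadel [6] distinguished three definitions of genuine steering and gave sufficient variance inequalities for each. For the states they study, the required squeezing grows with $N$. Their inequalities for the strictest definition concern $N=3$. Necessary and sufficient conditions are known for Gaussian states across one bipartition [2,7], but these do not address mixtures over bipartitions.

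The corresponding problem for entanglement was settled recently. Second moments can miss the genuine multipartite entanglement of a Gaussian state [8]. Nevertheless, every fully inseparable Gaussian state is genuinely multipartite entangled, as conjectured in [9] and proved by Yang *et al.* [10] and by Shchukin and van Loock [11]. Those theorems concern decompositions of a density operator. They do not exclude local hidden state (LHS) models, which form a larger class and assign no quantum state to the untrusted sites.

In this paper we solve the steering problem for homodyne measurements, by means of explicit inequalities. As in [6], a violation is conclusive without any Gaussian assumption. Unlike those of [6], the inequalities miss no Gaussian state, pure or mixed, for any $N$ and under any of the three definitions. They amplify an arbitrarily weak violation across one bipartition until mixing cannot account for it. Growth of a violation with the order of the moments was observed earlier for tripartite entanglement [12].

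***Summary of paper:*** Section II gives the definitions, and Section III derives the inequalities. Section IV proves that they are complete for Gaussian states, applies them to the states of [6], and shows that second moments cannot give the same results. Section V compares thresholds for $N=3$. We conclude in Section VI.

## II. Definitions for $N$-partite steering

### A. Preliminaries

Site $i$ holds one mode, with $[x_i,p_i]=2i$, so that the vacuum variance is 1. It measures $q_i(\varphi_i)=x_i\cos\varphi_i+p_i\sin\varphi_i$ and obtains an outcome $o_i$. Steering always refers to these homodyne statistics. We write $R$ for the vector of quadratures and $\gamma$ for its covariance matrix.

Divide the sites into disjoint sets $T$, $C$ and $B$, with $T$ and $B$ nonempty. The bipartition is $TC-B$, and only the sites in $T$ are trusted. The class $\mathcal L(T,B)$ consists of the LHS models

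$$
P(o|\varphi)=\int d\mu(\lambda)\,P_B(o_B|\varphi_B,\lambda)\,P_C(o_C|\varphi_C,\lambda)\,P_Q(o_T|\varphi_T;\rho_{\lambda,\varphi_C,o_C}).\tag{1}
$$

Here $P_B$ and $P_C$ are arbitrary, and $P_Q$ is the homodyne distribution of a quantum state of $T$. Thus $C$ may steer $T$, while $B$ shares only the variable $\lambda$ with the other side. Imposing no-signaling within each side would change none of our results.

### B. Genuine multipartite steering

Each definition in [6] requires the negation of all convex mixtures of models from a family $\mathcal F$ of classes.

***Definition 1:*** $\mathcal F$ contains every class with $C=\emptyset$.

***Definition 2:*** $\mathcal F$ contains, for each bipartition, a chosen one of its two classes with $C=\emptyset$.

***Definition 3 (one trusted site):*** $\mathcal F$ contains every class with $|T|=1$.

For $N=3$, the last family consists of the models written $kQ-lm$ and $k-(lQ)m$ in [6]. Moving sites from $T$ to $C$ enlarges a class, so Definition 3 is the strictest. Negating each class of Definition 1 separately is *full two-way steering inseparability*. Negating at least one of the two for each bipartition is *full steering inseparability*.

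## III. Criteria for continuous variable $N$-partite steering

### A. Uncertainty relations for exponential moments

Consider any state of one mode with quadratures $[X,Y]=2i$. Define

$$
G(\xi)=\ln\langle e^{\xi_1X+\xi_2Y}\rangle\in(-\infty,\infty],\qquad \xi\in\mathbb R^2 .\tag{2}
$$

***Lemma 1:*** The set where $G$ is finite is convex. In its interior, $G$ is smooth and convex, and $\nabla^2G\ge2$.

*Proof:* Let $H(\alpha)=\langle\alpha|\rho|\alpha\rangle/\pi$ be the Husimi density, and let $z=(2\,\mathrm{Re}\,\alpha,\,2\,\mathrm{Im}\,\alpha)$. The component of $z$ along any direction is distributed as the corresponding quadrature plus an independent standard normal variable. Hence

$$
\int H(\alpha)\,e^{\xi\cdot z}\,d^2\alpha=e^{G(\xi)+|\xi|^2/2}.\tag{3}
$$

The left side is the Laplace transform of a probability density. It is therefore finite on a convex set and smooth in the interior of that set. There, the Hessian of its logarithm is the covariance matrix of $z$ under the tilted density $H_\xi\propto He^{\xi\cdot z}$.

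In the Bargmann representation [13], the Husimi densities are exactly the probability densities of the form $e^{-|\alpha|^2}\sum_n|f_n(\alpha^*)|^2$ with $f_n$ entire. Since $e^{\xi\cdot z}=|e^{(\xi_1+i\xi_2)\alpha^*}|^2$, the density $H_\xi$ again has this form. Its covariance matrix is thus $\gamma_\xi+\mathbb 1$, where $\gamma_\xi$ is the covariance matrix of a quantum state. By Eq. (3), the Hessian of $G$ is $\gamma_\xi$. This matrix is positive, and its trace is at least 2 by the Heisenberg relation. $\square$

For $M\ge2$, let $\theta_j=\pi j/M$ and $Q_j=X\cos\theta_j+Y\sin\theta_j$. We seek functions $F\ge0$ such that

$$
\sum_{j=0}^{M-1}\langle F(Q_j-m_j)\rangle\ge1\quad\text{for all states and all real } m_0,\dots,m_{M-1}.\tag{4}
$$

The $m_j$ must be unrestricted, because untrusted sites will supply them.

***Lemma 2:*** For every $t>0$, relation (4) holds with

$$
F(y)=\frac1M\,e^{-\kappa t^2/2}\cosh ty,\qquad \kappa=\cos^2\frac{\pi}{2M}.\tag{5}
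$$

*Proof:* Let $g$ be the average of $G$ over the $2M$ rotations by multiples of $\pi/M$, and put $h(s)=g(s,0)$. Apply the arithmetic-geometric mean inequality to the $2M$ numbers $\langle e^{\pm s(Q_j-m_j)}\rangle$. The $m_j$ cancel in the product, which leaves

$$
\frac1M\sum_j\langle\cosh s(Q_j-m_j)\rangle\ge e^{h(s)}.\tag{6}
$$

Suppose $h(s)<\infty$. Lemma 1 then applies inside the regular $2M$-gon with vertices $\pm s(\cos\theta_j,\sin\theta_j)$. On the smaller polygon with $s'<s$, convexity gives $g\le h(s')$. Also $h(s')\le h(s)$, since $h$ is even and is an average of ordinary cumulant generating functions, hence convex. Passing to the inscribed disc,

$$
g(\xi)\le h(s)\qquad\text{for } |\xi|<s\cos(\pi/2M).\tag{7}
$$

The function $g-|\xi|^2/2$ is subharmonic in this disc and vanishes at the origin. Every circle about the origin in the disc therefore contains a point where $g\ge|\xi|^2/2$. With Eq. (7), this gives $h(s)\ge\kappa s^2/2$, which also holds if $h(s)=\infty$. Now set $s=t$ in Eq. (6). $\square$

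The vacuum has $\langle\cosh tQ_j\rangle=e^{t^2/2}$, so the relation becomes sharp as $M\to\infty$.

A value of $\kappa$ close to 1 can also be reached with only two quadratures, if a range of exponents is used. The next lemma is a quantitative relative of Hardy's uncertainty principle [14]. Its proof is an averaging argument of Phragmén-Lindelöf type.

***Lemma 3:*** Let $0<\kappa<1$, $t>0$ and $L=3/(1-\kappa)$. Relation (4) holds with $M=2$ and

$$
F(y)=\frac12\max_{t\le s\le2e^Lt}e^{-\kappa s^2/2}\cosh sy .\tag{8}
$$

*Proof:* Suppose (4) fails. By Eq. (6), $h(s)<\kappa s^2/2$ for $t\le s\le2e^Lt$.

Use polar coordinates $(\varrho,\theta)$ for $\xi$, with $\varrho=te^u$ and $0\le u\le L$. Letting $s$ decrease to $\sqrt2\varrho$ in Eq. (7) gives $g\le\kappa\varrho^2$. We also have $g\ge0$, since $g$ is even and convex with $g(0)=0$. Hence

$$
I(u)=\varrho^{-2}\int_0^{\pi/2}g\,\sin2\theta\,d\theta
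$$

satisfies $0\le I\le\kappa$.

Lemma 1 gives $\partial_u^2g+\partial_\theta^2g\ge2\varrho^2$. Multiply by $\sin2\theta$ and integrate over $[0,\pi/2]$. The first term gives $\varrho^2(I''+4I'+4I)$. After two integrations by parts, the second gives $4h(\varrho)-4\varrho^2I$. Therefore

$$
I''+4I'\ge2-4h(\varrho)/\varrho^2\ge2(1-\kappa).\tag{9}
$$

By the mean value theorem, $|I'|\le\kappa$ at some $u_1\in[0,1]$ and at some $u_2\in[L-1,L]$. Integrating Eq. (9) from $u_1$ to $u_2$ gives

$$
6\kappa\ge2(1-\kappa)(L-2)=2+4\kappa .
$$

This contradicts $\kappa<1$. $\square$

For $0<\omega<\kappa$ we have $\cosh sy\le\exp(\omega s^2/2+y^2/2\omega)$. Both functions (5) and (8) therefore obey

$$
F(y)\le\frac1M\,e^{-(\kappa-\omega)t^2/2}\,e^{y^2/2\omega}.\tag{10}
$$

### B. Steering inequalities

A *test of type* $(T,B)$ uses real linear combinations $X,Y$ of the quadratures of $T$, with $[X,Y]=2i$. It has $M$ runs, arranged as follows.

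- In run $j$, each site of $T$ measures the quadrature with which it enters $Q_j$. A weighted sum of the outcomes gives $Q_j$.
- The sites of $B$ use settings that may depend on $j$.
- The remaining sites use the same settings in every run.

An estimate $m_j$ of $Q_j$ is formed from the outcomes outside $T$. With $F$ given by Eq. (5) or Eq. (8), the value of the test is

$$
W=\sum_{j=0}^{M-1}\langle F(e_j)\rangle,\qquad e_j=Q_j-m_j .\tag{11}
$$

We say that the test *covers* the class $\mathcal L(T',B')$ if $T\subseteq T'$ and $B\subseteq B'$.

***Lemma 4:*** Every model in a covered class has $W\ge1$.

*Proof:* Condition on $\lambda$ and on the outcomes of all sites outside $T\cup B'$. These sites lie outside $T\cup B$, so their settings are fixed. By Eq. (1), neither the distribution of the conditioning variables nor the conditional quantum state of $T$ depends on $j$.

For each $j$, draw outcomes of $B'$ from $P_{B'}$ with the settings of run $j$, and condition on these as well. This does not change the state of $T$, and each $m_j$ is now a number. Apply relation (4) to the reduced state of the mode $(X,Y)$. Averaging over the conditioning variables gives $W\ge1$. $\square$

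We combine tests by addition, as He and Reid did for variances [3].

***Criterion 1:*** Suppose each class of $\mathcal F$ is covered by at least one of $n$ tests. Violation of

$$
W_1+\dots+W_n\ge1\tag{12}
$$

negates all mixtures of models from $\mathcal F$. In particular, the $N(N-1)$ tests of type $(\{k\},\{l\})$, $k\ne l$, give an inequality for genuine $N$-partite steering by Definition 3.

*Proof:* Each $W_i$ is nonnegative and linear in the statistics. By Lemma 4, it is at least the total weight in the mixture of the classes it covers. Summing over $i$ gives Eq. (12). For the last statement, $\mathcal L(\{k\},B)$ is covered by the test $(\{k\},\{l\})$ for any $l\in B$. $\square$

### C. Bounded inequalities

Like a variance, $W$ is the mean of an unbounded function. The unboundedness can be removed.

***Lemma 5:*** For either $F$ and any $0<\epsilon<1$, there is a finite $K$ such that relation (4) holds with $\min(F,K)$ in place of $F$ and with right side $1-\epsilon$.

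*Proof:* Otherwise there are states $\rho_n$ and shifts that violate this relation, with $K_n\to\infty$. Displace each state so that $m_0=m_1=0$. Fix $y>0$ and put $\delta=1/F(y)$. For large $n$, Markov's inequality gives $\Pr(|Q_j-m_j|>y)\le\delta$ for all $j$.

Let $\Pi_j$ be the projector onto $|Q_j|\le y$. Then $|1-\mathrm{Tr}\,\rho_n\Pi_0\Pi_1|\le\delta+\sqrt\delta$. The operator $\Pi_0\Pi_1$ is Hilbert-Schmidt, because the overlap of the eigenfunctions of $Q_0$ and $Q_1$ has constant modulus.

Take a subsequence of $\rho_n$ that converges, on compact operators, to some $\rho\ge0$. Since $\delta\to0$ as $y\to\infty$, we have $\mathrm{Tr}\,\rho=1$, and so the convergence is in trace norm. The Markov bound then forces the other shifts to stay bounded, and we may assume that they converge. In the limit, $\sum_j\langle\min(F(Q_j-m_j),K)\rangle\le1-\epsilon$ for every $K$. Letting $K\to\infty$ contradicts (4). $\square$

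Lemma 4 and Criterion 1 carry over with the bound $1-\epsilon$. Any violation of Eq. (12) thus yields the violation of a bounded inequality. It survives sufficiently small changes of the statistics in total variation, whether Gaussian or not. The proof gives no explicit value of $K$.

## IV. Genuine $N$-partite steerable states

### A. Gaussian states

Consider a Gaussian state, with its mean removed by local displacements. Its Wigner function is a probability density whose marginals are the homodyne statistics. Given $T$, $B$ and settings $\varphi_C$, let $z$ list both quadratures of each site of $B$, together with $q_i(\varphi_i)$ for $i\in C$. Under the Wigner density, the covariance matrix of $R_T$ conditional on $z$ is

$$
\Gamma=\gamma_T-\gamma_{Tz}\gamma_z^{-1}\gamma_{zT}.\tag{13}
$$

Let $\nu(T,B)$ be the smallest symplectic eigenvalue of $\Gamma$, minimized over $\varphi_C$. The minimum is attained, by continuity. For $C=\emptyset$, $\nu<1$ is the bipartite steering condition of Wiseman, Jones and Doherty [2], and part (a) below extends their result.

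***Theorem 1:*** For any Gaussian state:

(a) If $\nu(T,B)\ge1$, the homodyne statistics belong to $\mathcal L(T,B)$.

(b) If $\nu=\nu(T,B)<1$, there is for each $M$ a test of type $(T,B)$ whose value with the function (5) is

$$
W=e^{-(\kappa-\nu)t^2/2}.\tag{14}
$$

With $M=2$ and the function (8), $W\to0$ as $t\to\infty$ whenever $\nu<\kappa<1$.

(c) For any family $\mathcal F$, the following are equivalent:

1. The statistics belong to no single class of $\mathcal F$.
2. $\nu(T,B)<1$ for every class of $\mathcal F$.
3. Inequality (12) is violated for some tests that cover $\mathcal F$.
4. The statistics are not a mixture of models from $\mathcal F$.

*Proof:* (a) Let $\lambda$ be a value of $R_B$ drawn from the Wigner density. Each site of $B$ outputs the requested component of $\lambda$. The outcomes of $C$ are drawn from their Wigner distribution conditional on $\lambda$. The set $T$ receives the Gaussian state with mean $\gamma_{Tz}\gamma_z^{-1}z$ and covariance matrix $\Gamma$. This state exists because all symplectic eigenvalues of $\Gamma$ are at least 1. The model has the form (1) and reproduces the Wigner marginals. It is also no-signaling, since for each $\lambda$ its predictions are marginals of one density.

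(b) Fix the minimizing settings $\varphi_C$. By Williamson's theorem [15], there is a canonical pair $X=a\cdot R_T$, $Y=b\cdot R_T$ with

$$
a^{\mathsf T}\Gamma a=b^{\mathsf T}\Gamma b=\nu,\qquad a^{\mathsf T}\Gamma b=0 .
$$

Put $c_j=a\cos\theta_j+b\sin\theta_j$ and $m_j=c_j^{\mathsf T}\gamma_{Tz}\gamma_z^{-1}z$. For each $j$, this estimate involves just one real combination of $x_i$ and $p_i$ at each site of $B$, so it can be measured locally.

The error $e_j$ is Gaussian, with mean zero and variance $c_j^{\mathsf T}\Gamma c_j=\nu$. Hence $\langle\cosh te_j\rangle=e^{\nu t^2/2}$, which gives Eq. (14). For the function (8), use Eq. (10) with $\nu<\omega<\kappa$, together with $\langle e^{e_j^2/2\omega}\rangle=(1-\nu/\omega)^{-1/2}$.

(c) Statement 1 implies 2 by (a). Given 2, take one test for each of the $n$ classes, and let $\nu_*<1$ be the largest of their $\nu$. By Eq. (14), inequality (12) is violated as soon as

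$$
\kappa=\cos^2\frac\pi{2M}>\nu_*,\qquad t^2>\frac{2\ln n}{\kappa-\nu_*}.\tag{15}
$$

Statement 3 implies 4 by Criterion 1, and 4 trivially implies 1. $\square$

***Criterion 2:*** A Gaussian state shows genuine $N$-partite steering

- by Definition 1, if and only if it shows full two-way steering inseparability;
- by Definition 2, for some choice of directions, if and only if it shows full steering inseparability;
- by Definition 3, if and only if $\nu(\{k\},\{l\})<1$ for every ordered pair $k\ne l$.

*Proof:* The first two statements are cases of Theorem 1(c). In the third, necessity follows from Theorem 1(a). Sufficiency follows from Theorem 1(b) and the last statement of Criterion 1. $\square$

The third condition says that each site can steer each other site, once the remaining sites announce the outcomes of suitable fixed measurements.

For states without $x$-$p$ correlations, Definitions 1 and 2 require only the two global settings used in [6]: all sites measure $x$, or all measure $p$. Indeed, here $\Gamma=\Gamma_x\oplus\Gamma_p$. Choose $a$ with $\Gamma_p\Gamma_xa=\nu^2a$, set $b=\Gamma_xa/\nu$, and scale so that $a\cdot b=1$. Then $X=a\cdot x_T$ and $Y=b\cdot p_T$ form the required pair, and we use the function (8).

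### B. Pure states

***Theorem 2:*** A pure Gaussian state shows genuine $N$-partite steering by Definition 3 if and only if it is not a product across any bipartition.

The proof localizes entanglement on two sites by measuring the others. This idea is due to Popescu and Rohrlich [16], and it was studied for Gaussian states in [17].

*Proof:* A product state has a model of the form (1). For the converse, write the wavefunction as $\psi(x)\propto\exp(ix^{\mathsf T}Zx/4)$, with $Z$ complex symmetric and $\mathrm{Im}\,Z>0$ [18]. Join $i$ and $j$ by an edge when $Z_{ij}\ne0$. This graph is connected, since $\psi$ does not factorize.

Fix $k\ne l$. Let each other site $i\in C$ measure $p_i-d_ix_i$, which is a rescaled quadrature. Its eigenfunctions are $\exp(id_ix_i^2/4+iy_ix_i/2)$. Projecting onto them is a Gaussian integral. It leaves $k$ and $l$ in a pure Gaussian state whose matrix has off-diagonal element

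$$
Z'_{kl}=Z_{kl}+Z_{kC}(D-Z_{CC})^{-1}Z_{Cl},\qquad D=\mathrm{diag}(d_i).\tag{16}
$$

For large $|d_i|$, this is a convergent power series in the $1/d_i$. Each walk $k,i_1,\dots,i_m,l$ with intermediate sites in $C$ contributes $Z_{ki_1}\cdots Z_{i_ml}/(d_{i_1}\cdots d_{i_m})$.

Take a shortest path from $k$ to $l$. It has no chords, so no other walk visits exactly the same intermediate sites once each. Its monomial therefore has a nonzero coefficient, and $Z'_{kl}\ne0$ for some real $d_i$.

For these settings the two-mode state is pure and entangled. Its covariance matrix has $\det\gamma'=1$, while that of site $l$ has $\det\gamma'_l>1$. Since $\Gamma$ is the Schur complement of $\gamma_l'$ in $\gamma'$,

$$
\nu(\{k\},\{l\})^2\le\det\Gamma=1/\det\gamma_l'<1 .
$$

Criterion 2 completes the proof. $\square$

### C. Non-Gaussian states

***Corollary 1:*** Let a Gaussian state $\rho$ show genuine $N$-partite steering by one of the definitions. Then so does every state proportional to a finite sum $\sum_mO_m\rho O_m^\dagger$, with each $O_m$ a polynomial in the quadratures. This includes all states obtained by adding or subtracting finitely many photons.

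*Proof:* Quadratures act on Wigner functions as first-order differential operators. The new Wigner function is therefore a polynomial times the old one. Use the same tests as for $\rho$. Each $e_j$ has a density equal to a polynomial times a Gaussian of variance $\nu$. Hence $\langle e^{e_j^2/2\omega}\rangle$ is finite for $\nu<\omega<\kappa$, and Eq. (10) gives $W\to0$ as $t\to\infty$. $\square$

### D. CV GHZ, EPR and split squeezed states

We now take the three states of [6], with squeezing $r>0$, and allow a transmission $0<\eta\le1$ on every mode. Put $V_\pm=\eta e^{\pm2r}+1-\eta$, and define the unit vectors

$$
w=\frac{(1,\dots,1)}{\sqrt N},\qquad w_\pm=\frac1{\sqrt2}\Bigl(1,\frac{\pm1}{\sqrt{N-1}},\dots,\frac{\pm1}{\sqrt{N-1}}\Bigr).
$$

The covariance matrices are $\gamma_x\oplus\gamma_p$, where

$$
\gamma_x=\begin{cases}
V_-\mathbb 1+(V_+-V_-)\,ww^{\mathsf T}&\text{GHZ},\\
\mathbb 1+(V_+-1)\,w_+w_+^{\mathsf T}+(V_--1)\,w_-w_-^{\mathsf T}&\text{EPR},\\
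\mathbb 1+(V_+-1)\,w_+w_+^{\mathsf T}&\text{split squeezed (SS)},
\end{cases}\tag{17}
$$

and $\gamma_p$ is obtained by exchanging $V_+$ and $V_-$.

**Without loss.** For $\eta=1$ the states are pure, and no off-diagonal element of $\gamma_x$ vanishes. By Theorem 2, *all three show genuine $N$-partite steering by Definition 3, for every $N$ and every $r>0$.*

**SS state with loss.** Let $f_i=(w_+)_i^2$ and $J=\mathrm{diag}(V_+-1,V_--1)$. Then $\mathrm{tr}\,J=4\eta\sinh^2r$ and $\det J=-4\eta^2\sinh^2r$. Take $T=\{k\}$ and $B=\{l\}$. Sylvester's determinant identity gives

$$
\det\gamma_z=\det(\mathbb 1+JE)=1+\mathrm{tr}\,JE+\det J\det E,\qquad E=f_l\mathbb 1+\sum_{i\in C}f_i\,n_in_i^{\mathsf T},
$$

where $n_i=(\cos\varphi_i,\sin\varphi_i)$. Adding both quadratures of $k$ to the list $z$ replaces $E$ by $E+f_k\mathbb 1$, and multiplies the determinant by $\det\Gamma$. Using $\mathrm{tr}\,E=1+f_l-f_k$, we find for all settings that

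$$
(\det\Gamma-1)\det\gamma_z=4f_k\,\eta\sinh^2r\,[1-\eta(1+f_l)].
$$

By Criterion 2, Definition 3 is met if and only if

$$
\eta>\frac1{1+\min_lf_l}=\frac{2N-2}{2N-1}.\tag{18}
$$

This threshold is independent of $r$. It is also exact for Definition 1. If $T$ consists of all sites but $l$, an orthogonal change of modes reduces $T$ to one mode and vacua, and the same calculation applies.

**GHZ state with loss.** Take $C=\emptyset$ and $f=|B|/N$. Orthogonal changes of modes within $T$ and within $B$ leave two correlated collective modes. All other modes are uncorrelated, with symplectic eigenvalue $\sqrt{V_+V_-}\ge1$. For the collective pair, $\det\Gamma$ is the ratio of the two-mode determinant to that of the mode in $B$:

$$
\det\Gamma=\frac{(V_+V_-)^2}{V_+V_-+f(1-f)(V_+-V_-)^2}.\tag{19}
$$

Here $V_+V_-=1+4\eta(1-\eta)\sinh^2r$ and $V_+-V_-=2\eta\sinh2r$. The worst case is $f=1/N$. Definition 1 is therefore met if and only if

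$$
(1-\eta)\bigl[1+4\eta(1-\eta)\sinh^2r\bigr]<\frac{4(N-1)}{N^2}\,\eta\cosh^2r .\tag{20}
$$

As $r\to\infty$, the tolerable loss $1-\eta$ tends to $\sqrt{N-1}/N$.

### E. Limits of variance criteria

No improvement of the gains in a variance inequality could give these results.

***Theorem 3:*** Suppose $\gamma\ge\frac1N\bigoplus_k\sigma_k$, where each $\sigma_k$ is the covariance matrix of a one-mode quantum state. Then no criterion that uses only the first and second moments of homodyne outcomes can certify genuine $N$-partite steering by Definition 1 or 3.

*Proof:* Draw a Gaussian vector $\lambda=(\lambda_1,\dots,\lambda_N)\in\mathbb R^{2N}$ with the mean of the state and covariance matrix $\gamma-\frac1N\bigoplus_k\sigma_k$. Choose a site $k$ uniformly at random. Give it the Gaussian state with mean $\lambda_k$ and covariance matrix $\sigma_k$, and let each other site $i$ output the requested component of $\lambda_i$.

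This is a mixture of models with $T=\{k\}$ and $C=\emptyset$, which belong to both families. It reproduces all first and second moments of the state. $\square$

For the GHZ and EPR states, $\gamma\ge V_-\mathbb 1$, so Theorem 3 applies whenever $V_-\ge1/N$. For the SS state, $\gamma\ge\bigoplus_k\mathrm{diag}(1,V_-)$. Taking $\sigma_k=\mathrm{diag}(N,1/N)$, the theorem applies whenever $V_-\ge1/N^2$.

Without loss, any second-moment criterion thus needs $r>\frac12\ln N$ for the GHZ and EPR states, and $r>\ln N$ for the SS state. For $N=100$, these bounds are 20 dB and 40 dB. For the GHZ state, such a criterion also needs a loss below $1/N$ at any squeezing, whereas Eq. (20) allows a loss of order $1/\sqrt N$.

## V. Genuine tripartite steerable states

The table compares the squeezing required under Definition 1, for $N=3$, equally squeezed inputs and no loss.

| State | Sufficient value quoted in [6] | Necessary for any second-moment criterion | Criterion 1 |
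|---|---|---|---|
| GHZ | $r>0.8$ | $r>\frac12\ln3\approx0.55$ | $r>0$ |
| EPR | $r>0.76$ | $r>\frac12\ln3\approx0.55$ | $r>0$ |
| SS | $r>1.53$ | $r>\ln3\approx1.10$ | $r>0$ |

The last column holds for Definition 3 as well. With loss, the SS state meets both definitions exactly when $\eta>4/5$. The GHZ state meets Definition 1 for all $r>0$ when $\eta\ge9/17$. This follows on comparing the constant terms and the coefficients of $\sinh^2r$ in Eq. (20).

As an example, take the lossless GHZ state with $e^{2r}=3$, or 4.8 dB. By Theorem 3, no second-moment criterion detects it. Equation (19) gives $\nu=9/\sqrt{209}\approx0.623$ for all six classes of Definition 1. With $M=8$ and $t=4$, we have $\kappa\approx0.962$, and Eq. (14) gives

$$
W_1+\dots+W_6\approx0.40<1 .
$$

The quantity averaged in each run, $e^{-\kappa t^2/2}\cosh te_j$, has mean square $\frac12e^{-\kappa t^2}(1+e^{2\nu t^2})$. In this example its standard deviation is below 7 per shot. By Eq. (15), the statistical cost rises rapidly as $\nu\to1$. Very weak squeezing therefore suffices in principle, but would need very large samples.

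## VI. Conclusion

We have derived inequalities for genuine $N$-partite steering that are valid for all states and complete for Gaussian states, under each of the three definitions of Teh *et al.* [6]. For Gaussian homodyne statistics, mixing LHS models over bipartitions explains nothing that a single bipartition cannot. The squeezing thresholds of earlier criteria are unavoidable for second moments, but they are not properties of the states. One trusted site suffices to certify any pure Gaussian state that is entangled across all bipartitions.

Our necessity statements concern homodyne measurements. Non-Gaussian measurements can steer some Gaussian states that Gaussian measurements cannot [19]. We leave open whether full and genuine steering still coincide when all measurements are allowed.
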